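\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathrm E}
\newcommand{\TT}{\mathcal T}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Optimal growth in the affine transform formula\\
on a closed convex state space}
\author{Claude}
\date{Autonomous unpublished manuscript}

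\begin{document}
\maketitle

\begin{abstract}
We determine how small the Fourier--Laplace transform of an affine
jump-diffusion on a closed convex set can be. Whenever the exponential
moment at $y$ is finite, the affine transform formula holds at
$y+\ii\xi$ with an exponent of size $o(|\xi|^4)$. No moment condition on
the jumps is needed. The bound improves to $o(|\xi|^{2\gamma})$ if the
small jumps have finite $\gamma$-variation, $1<\gamma\le2$, and to
$O(|\xi|^2)$ if they have finite variation or if the state space contains
no line. All these rates are optimal. In particular, the Gaussian lower
bound for the characteristic function, which holds on canonical state
spaces, fails in general. The proof places the Riccati equation in a
holomorphic family and applies the Schwarz--Pick lemma to the parameter.
\end{abstract}

\noindent\emph{MSC:} 60J25, 60E10, 91G30.\\
\emph{Keywords:} affine jump-diffusions, generalized Riccati equations,
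characteristic function, a priori estimates, Schwarz--Pick lemma.

\section{Introduction}

Computations with an affine jump-diffusion $X$ on a state space
$E\subset\R^p$ rest on the affine transform formula
\begin{equation}\label{eq:atf}
\E_x\exp(u^\top X_t)=\exp(\psi_0(t,u)+\psi(t,u)^\top x),
\qquad u=y+\ii\xi,
\end{equation}
in which $(\psi_0,\psi)$ solves a system of generalized Riccati
equations. Fourier methods use this formula for fixed $y$ and arbitrarily
large $\xi$. One therefore wants to know that the solution exists for all
$\xi$, and how fast it can grow with $\xi$.

For the canonical state space $\R^m_+\times\R^{p-m}$, existence is treated
in \cite{dfs,fm}. Spreij and Veerman \cite[Theorem~3.7]{sv} proved
\eqref{eq:atf} on every closed convex $E$, whenever the moment at $y$ is
finite for all starting points, provided that the jump measures have
exponential moments of all orders. Keller-Ressel and Mayerhofer \cite{km}
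removed this proviso for real $u$. Their result for complex $u$ concerns
the canonical state space and, with a restriction on the diffusion
coefficient, the cone $S_d^+$ of positive semi-definite matrices. It also
requires the real solution to stay in the interior of the domain of the
Riccati equations. The general theory in \cite{kst} allows the transform
to vanish, and on finite state spaces it can do so \cite{kl}.

Less is known about growth. On the canonical state space $X_t$ is
infinitely divisible \cite{dfs}. Its characteristic exponent is therefore
$O(|\xi|^2)$, and its characteristic function is bounded below in modulus
by a Gaussian. On $S_d^+$, Mayerhofer \cite[Section~4]{may} obtained a
linear bound when the diffusion coefficient is zero or invertible, and
showed that the underlying energy inequality fails in the degenerate
case. The argument of \cite{sv} proceeds by contradiction and gives no
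bound.

We find the optimal bound for general $E$. Let $z_N$ denote the component
of a jump $z$ along the lines contained in $E$, and let $|K|$ be the sum
of the total variations of the jump measures. Assuming only that the
moment at $y$ is finite at time $T$, we prove \eqref{eq:atf} together with
\[
\sup_{t\le T}\big(|\psi_0(t,u)|+|\psi(t,u)|\big)\le
C\Big(1+|\xi|+\int_{|z|\le1}
\big(|\xi|^2|z_N|^2\wedge|\xi||z_N|\big)\,|K|(\dd z)\Big)^2 .
\]
The right-hand side is always $o(|\xi|^4)$. It is quadratic for all
processes on a state space without lines, such as a proper cone. One
might expect the quadratic bound to hold in general, but it does not.
Already for $p=3$ and bounded jumps, hence within the setting of
\cite{sv}, the order of the right-hand side is attained along a sequence
of frequencies, and $o(|\xi|^4)$ cannot be replaced by any smaller rate.

The paper is arranged as follows. In Section~\ref{sec:prelim} we show
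that a holomorphic family of Riccati-type equations, with a complex
multiple of the diffusion term, can be solved for all parameters once it
can be solved for one. Section~\ref{sec:affine} contains the definitions
and the main result, Theorem~\ref{th:main}. Its proof takes two sections.
Section~\ref{sec:real} treats real exponentials. That case is essentially
due to \cite{sv,km}, but we need it with uniform constants and with some
care at boundary points. Section~\ref{sec:complex} contains the estimate
for complex exponentials. In Section~\ref{sec:sharp} we prove that the
rates are optimal, and we find the best constant in the absence of jumps.
Two elementary lemmas are proved in the appendix.

\section{Preliminary result on holomorphic families}\label{sec:prelim}

Throughout, $E\subset\R^p$ is closed and convex with non-empty interior.
Let $V$ be the space of real affine functions on $\R^p$ and
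$V_\C=V+\ii V$. For $f\in V_\C$ we write $\nabla f$ for its gradient, a
row vector, and $|f|$ for the Euclidean norm of its coefficients. Put
\[
P=\{f\in V:f\ge0\text{ on }E\},\qquad \TT=P+\ii V,\qquad
\HH=\{\lambda\in\C:\Re\lambda>0\}.
\]
We write $f\preceq g$ if $g-f\in P$, and $P^*$ for the linear functionals
on $V$ that are non-negative on $P$. Differential equations are
understood in integrated form, and conditions involving $t$ need only
hold for almost every $t$.

Call a map $G:V_\C\to V_\C$ \emph{inward} if $\phi(\Re G(f))\ge0$ whenever
$f\in\TT$, $\phi\in P^*$ and $\phi(\Re f)=0$. Sums and pointwise limits of
inward maps are inward, and so is every map that sends $\TT$ into $\TT$.
The next lemma is a form of Volkmann's invariance theorem \cite{volk},
whose use for affine processes we take from \cite{cfmt}. A proof is in
the appendix.

\begin{lemma}\label{lem:inv}
Let $G(t,\cdot)$ be inward, and Lipschitz on bounded sets with a constant
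that is integrable in $t$. Then a solution of $\dot f=G(t,f)$ that starts
in $\TT$ stays in $\TT$ as long as it exists.
\end{lemma}

Let $c$ be an affine map from $\R^p$ to the symmetric matrices, positive
semi-definite on $E$. Define $\Gamma:V_\C\to V_\C$ by
$\Gamma(f)(x)=\frac12\nabla f\,c(x)\nabla f^\top$, so that
$\Gamma(V)\subset P$. In this section we assume that
\begin{equation}\label{eq:tang}
\phi(\nabla a\,c\,v)=0\quad\text{for all $v\in\R^p$, whenever $a\in P$,
$\phi\in P^*$ and $\phi(a)=0$.}
\end{equation}
For such $a$, $\phi$ and for $\beta\in V$, $\sigma\in\HH$, it follows that
$\phi(\Re[-\sigma\Gamma(a+\ii\beta)])=\Re\sigma\,\phi(\Gamma(\beta))\ge0$.
Hence $-\sigma\Gamma$ is inward for every $\sigma\in\HH$.

\begin{lemma}\label{lem:flow}
For $\sigma\in\HH$ and $f\in\TT$, the solution of
$\dot g=-\sigma\Gamma(g)$, $g(0)=f$, exists for all $t\ge0$ and stays in
$\TT$.
\end{lemma}

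\begin{proof}
Fix $f$, and denote the solution by $g_\sigma$ for any $\sigma\in\C$. The
set $\Sigma$ of those $\sigma$ for which it exists on $[0,1]$ is open and
contains $0$. Since $g_{t\sigma}(1)=g_\sigma(t)$, the function
$g(\sigma):=g_\sigma(1)$, which is holomorphic on $\Sigma$, satisfies
$g'=-\Gamma(g)$. By Lemma~\ref{lem:inv} it maps $\Sigma\cap\HH$ into
$\TT$. It remains to prove $\HH\subset\Sigma$.

Suppose not. The discs $D_\varrho=\{|\sigma-\varrho|<\varrho\}$ increase
to $\HH$, so there is a largest $\varrho>0$ with
$D_\varrho\subset\Sigma$. By compactness there is a point
$\sigma_0=\varrho(1+\nu)\notin\Sigma$ with $|\nu|=1$. As $0\in\Sigma$, we
have $\nu\ne-1$. For $x\in E$, Herglotz's theorem gives a real $\beta_x$
and a finite positive measure $\mu_x$ on the unit circle with
\[
g(\varrho(1+\zeta))(x)=\ii\beta_x+
\int\frac{\omega+\zeta}{\omega-\zeta}\,\mu_x(\dd\omega),\qquad|\zeta|<1.
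\]
Let $\sigma=t\sigma_0$ and $t\uparrow1$. This approach is along a chord,
hence non-tangential, and dominated convergence gives
\[
(\sigma_0-\sigma)g(\sigma)(x)\to\nu a(x),\qquad
(\sigma_0-\sigma)^2g'(\sigma)(x)\to\nu a(x),
\]
where $a(x)=2\varrho\mu_x(\{\nu\})\ge0$. Since $E$ has interior points,
both limits hold in $V_\C$, and $a\in P$. The equation $g'=-\Gamma(g)$
now yields $a=-\nu\Gamma(a)$. Both $a$ and $\Gamma(a)$ are non-negative
on $E$ and $\nu\neq-1$, so $a=0$. Thus $(1-t)|g_{\sigma_0}(t)|\to0$. On
the other hand, $g_{\sigma_0}$ explodes at $t=1$ and satisfies
$|\dot g_{\sigma_0}|\le C|g_{\sigma_0}|^2$, which forces
$(1-t)|g_{\sigma_0}(t)|\ge1/C$. This is a contradiction.
\end{proof}

Hyperbolic contraction is a familiar tool for semigroups of holomorphic
maps \cite{bp} and for matrix Riccati equations \cite{boug}. In the next
proposition we apply it to a parameter of the equation.

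\begin{prop}\label{prop:family}
Let $r>0$, let $\eta:[0,T]\to V$ be continuous and let $\ell_0:\HH\to\TT$
be holomorphic. Let $G(t,\lambda,f)\in V_\C$ be measurable in $t$,
holomorphic in $(\lambda,f)\in\HH\times V_\C$, and bounded on each compact
subset of $\HH\times V_\C$ by an integrable function of $t$. Assume that
$G(t,\lambda,\cdot)$ is inward and that
$|G(t,\lambda,f)|\le m_\lambda(t)(1+|f|)$ for $f\in\TT$, with $m_\lambda$
integrable. If
\begin{equation}\label{eq:family}
\dot\ell=-r\lambda\,\Gamma(\ell-\ii\eta(t))+G(t,\lambda,\ell),\qquad
\ell(0)=\ell_0(\lambda),
\end{equation}
has a solution $\ell^\lambda$ on $[0,T]$ for one $\lambda\in\HH$, then it
has one for all $\lambda\in\HH$. This solution lies in $\TT$, is
holomorphic in $\lambda$, and satisfies
\begin{equation}\label{eq:harnack}
|\ell^{\lambda_1}(t)(x)|\le\frac{\lambda_1}{\lambda_0}
|\ell^{\lambda_0}(t)(x)|,\qquad 0<\lambda_0\le\lambda_1,\ t\le T,\ x\in E.
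\end{equation}
\end{prop}

\begin{proof}
If $g$ is holomorphic on $\HH$ with $\Re g\ge0$, the Schwarz--Pick lemma
gives $|g'(\lambda)|\le\Re g(\lambda)/\Re\lambda$. Consequently
\begin{equation}\label{eq:sp}
|g(\lambda_1)|\le C(\lambda_0,\lambda_1)|g(\lambda_0)|,\qquad
\lambda_0,\lambda_1\in\HH,
\end{equation}
with a constant independent of $g$. One can take $\lambda_1/\lambda_0$ if
$0<\lambda_0\le\lambda_1$.

Divide $[0,T]$ into $k$ equal intervals. Let $\chi_k$ be the indicator of
the union of their left halves, and let $\eta_k$ be $\eta$ frozen at
their left endpoints. Replace the right-hand side of \eqref{eq:family} by
\[
G_k(t,\lambda,\ell)=-2\chi_k(t)\,r\lambda\,\Gamma(\ell-\ii\eta_k(t))
+2(1-\chi_k(t))\,G(t,\lambda,\ell).
\]
For every $\lambda\in\HH$ the resulting equation has a solution
$\ell^\lambda_k$ on $[0,T]$ with values in $\TT$. On the left halves this
is Lemma~\ref{lem:flow}, applied to $\ell-\ii\eta_k$. On the right halves
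it follows from Lemma~\ref{lem:inv} and linear growth. By holomorphic
dependence on parameters, $\ell_k^\lambda(t)$ is holomorphic in $\lambda$.

Suppose that $\ell^\lambda$ exists on $[0,t_1]$. For integrable $g$ we
have $\int_0^t(2\chi_k-1)g\,\dd s\to0$ uniformly in $t$. Hence
$\int_0^tG_k(s,\lambda,\ell^\lambda(s))\,\dd s\to
\ell^\lambda(t)-\ell_0(\lambda)$ uniformly on $[0,t_1]$. By Cauchy's
estimates the $G_k$ have a common integrable Lipschitz constant on
bounded sets. Gronwall's lemma then shows that
$\ell_k^\lambda\to\ell^\lambda$ uniformly on $[0,t_1]$.

In particular, for the parameter in the hypothesis, $\ell^\lambda_k(t)$
is bounded uniformly in $k$ and $t\le T$. Applying \eqref{eq:sp} to
$\ell_k^\lambda(t)(x)$, $x\in E$, we see that the same holds for each
$\lambda\in\HH$. So $\ell^\lambda$ is bounded on its maximal interval of
existence, which must therefore be $[0,T]$. The remaining claims follow
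from Lemma~\ref{lem:inv}, holomorphic dependence and \eqref{eq:sp}.
\end{proof}

\section{Affine jump-diffusions and their transforms}\label{sec:affine}

\subsection{Definitions}

Let $b:\R^p\to\R^p$ be affine, let $c$ be affine and positive
semi-definite on $E$, and let
$K(x,\dd z)=K^0(\dd z)+\sum_{i=1}^px_iK^i(\dd z)$ be non-negative for
$x\in E$. As in \cite{sv}, the $K^i$ are signed measures on a set
$F\subset\R^p\setminus\{0\}$ with $E+F\subset E$. We put
$|K|=\sum_{i=0}^p|K^i|$ and require only that
$\int(|z|^2\wedge1)|K|(\dd z)<\infty$. We write $\int g\,\dd K$ for the
affine function $x\mapsto\int g(z)K(x,\dd z)$.

\begin{definition}\label{def:ajd}
An \emph{affine jump-diffusion} is a family $(\PP_x)_{x\in E}$ of laws on
$D_E[0,\infty)$ such that, under $\PP_x$, the coordinate process $X$
starts at $x$ and is a semimartingale with differential characteristics
$(b(X),c(X),K(X,\dd z))$. These are taken relative to the truncation
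$z1_{\{|z|\le1\}}$ and the right-continuous canonical filtration
$(\mathcal F_t)$.
\end{definition}

Uniqueness in law is not assumed. From now on we fix such a process and a
point $x_0\in E^\circ$. If $f\in P$ and $z\in F$, then $f(x_0+nz)\ge0$ for
all $n$, and $f\ge0$ on a fixed ball around $x_0$. Therefore
\begin{equation}\label{eq:basic}
\nabla f\,z\ge0\quad\text{and}\quad|f|\le Cf(x_0),\qquad f\in P,\ z\in F.
\end{equation}
Taking $f=K(\cdot,A)$ gives $|K|\le CK(x_0,\cdot)$.

Let $N=\{v:E+\R v=E\}$, let $z_N$ be the orthogonal projection of $z$
onto $N$, and put $V_0=\{f\in V:\nabla f\,v=0\text{ for all }v\in N\}$.
Then $V_0=P-P$. Indeed, $P\subset V_0$ is clear. A functional that
annihilates $P$ annihilates the constants, so it has the form
$f\mapsto\nabla f\,v$. Here $v\in N$, because
$E=\bigcap_{f\in P}\{f\ge0\}$. We may thus fix a basis
$a_1,\dots,a_d\in P$ of $V_0$. With $a_*=\sum_ka_k$ we have
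\begin{equation}\label{eq:unit}
f\preceq C|f|\,a_*,\qquad f\in V_0.
\end{equation}

We combine $\psi_0$ and $\psi$ into the affine function
$\Psi(t)(x)=\psi_0(t)+\psi(t)^\top x$, and write $\hat u(x)=u^\top x$. The
generalized Riccati equations then read $\dot\Psi=R(\Psi)$, where
\[
R(f)=\nabla f\,b+\Gamma(f)+
\int\big(e^{\nabla fz}-1-\nabla fz1_{\{|z|\le1\}}\big)\dd K.
\]

\begin{definition}\label{def:sol}
A \emph{Riccati solution} on $[0,T]$ with initial value $u\in\C^p$ is a
continuous map $\Psi:[0,T]\to V_\C$ such that
\[
\int_0^T\!\!\int_{|z|>1}|e^{\nabla\Psi(t)z}|\,|K|(\dd z)\,\dd t<\infty
\quad\text{and}\quad
\Psi(t)=\hat u+\int_0^tR(\Psi(s))\,\dd s,\quad t\le T.
\]
\end{definition}

For such $\Psi$ and $t\le T$, It\^o's formula shows that
$\exp(\Psi(t-s)(X_s))$, $s\le t$, is a local martingale under every
$\PP_x$. The integrability condition is what allows the large jumps to be
compensated.

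The next lemma contains all that we need to know about the boundary of
$E$. It is a variant of \cite[Lemma~2.3]{sv}.

\begin{lemma}\label{lem:boundary}
Condition \eqref{eq:tang} holds. Moreover, if $v\in\R^p$ and
$A\subset\{|z|\le1\}$ is a Borel set bounded away from $0$, then
$f\mapsto\nabla f\,(b+cv-\int_Az\,\dd K)$ is inward.
\end{lemma}

\begin{proof}
Let $a\in P$ vanish at $x\in E$, let $k>0$ and put $g=e^{-ka}$. By
\eqref{eq:basic}, $R(-ka)$ is well defined, and
$g(X_t)-\int_0^tg(X_s)R(-ka)(X_s)\,\dd s$ is a local martingale under
$\PP_x$. Stop it when $X$ leaves the unit ball around $x$, take
expectations, divide by $t$ and let $t\downarrow0$. Since $g\le1=g(x)$ on
$E$, we get $R(-ka)(x)\le0$. Hence
\[
k\Gamma(a)(x)+\int_{|z|\le1}\frac{e^{-k\nabla az}-1+k\nabla az}{k}K(x,\dd z)
\le\nabla a\,b(x)+\frac{K(x,\{|z|>1\})}k .
\]
Letting $k\to\infty$ and using Fatou's lemma gives $\nabla a\,c(x)=0$ and
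$\int_{|z|\le1}\nabla az\,K(x,\dd z)\le\nabla a\,b(x)$. So the affine
vector field $\tilde b=b+cv-\int_Az\,\dd K$ satisfies
$\nabla a\,\tilde b(x)\ge0$ for all such $a$ and $x$. By Nagumo's theorem
its flow $\varphi_t$ maps $E$ into $E$ for $t\ge0$. The maps $\varphi_t$
are affine, so $a\circ\varphi_t\in P$ for all $a\in P$.

If now $\phi\in P^*$ and $\phi(a)=0$, differentiating
$\phi(a\circ\varphi_t)\ge0$ at $t=0$ gives $\phi(\nabla a\,\tilde b)\ge0$.
This is the second claim. Since $v$ is arbitrary, it implies
\eqref{eq:tang}.
\end{proof}

For $n\in\N\cup\{\infty\}$ put $A_n=\{1/n<|z|\le1\}$ and
\[
Q_n(f)=\nabla f\,b+\Gamma(f)+\int_{A_n}(e^{\nabla fz}-1-\nabla fz)\,\dd K.
\]
These maps are entire. On bounded sets they are Lipschitz uniformly in
$n$, and $Q_n\to Q_\infty$ uniformly. For $q\in V$ and finite $n$,
\begin{equation}\label{eq:diff}
\begin{split}
Q_n(q)-Q_n(q-f)={}&\nabla f\Big(b+c\nabla q^\top-\int_{A_n}z\,\dd K\Big)
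-\Gamma(f)\\&+\int_{A_n}(1-e^{-\nabla fz})e^{\nabla qz}\,\dd K .
\end{split}
\end{equation}
By Lemma~\ref{lem:boundary} and \eqref{eq:basic}, this is an inward
function of $f$. Passing to the limit, the left-hand side is also inward
for $n=\infty$.

\subsection{The affine transform formula with a growth bound}

Let $M(T)=\{y\in\R^p:\E_x\exp(y^\top X_T)<\infty\text{ for all }x\in E\}$
and
\[
H(\xi)=1+|\xi|+\int_{|z|\le1}
\big(|\xi|^2|z_N|^2\wedge|\xi||z_N|\big)\,|K|(\dd z).
\]
The following theorem, and in particular its last part, is our main
result.

\begin{theorem}\label{th:main}
Let $X$ be an affine jump-diffusion on a closed convex set $E$, and let
$x_0\in E^\circ$, $T>0$ and $y\in\R^p$.
\begin{enumerate}[(i)]
\item The following are equivalent: $\E_{x_0}\exp(y^\top X_T)<\infty$;
$y\in M(T)$; there is a real Riccati solution on $[0,T]$ with initial
value $y$.
\item If $y\in M(T)$ and $u=y+\ii\xi$ with $\xi\in\R^p$, there is exactly
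one Riccati solution $\Psi(\cdot,u)$ on $[0,T]$ with initial value $u$
such that
\[
\E_x(\exp(u^\top X_t)\mid\mathcal F_s)=\exp(\Psi(t-s,u)(X_s)),
\qquad s\le t\le T,\ x\in E.
\]
\item This solution satisfies
\[
\sup_{t\le T}|\Psi(t,y+\ii\xi)|\le C\,H(\xi)^2,\qquad\xi\in\R^p.
\]
The constant depends only on $E,b,c,K,T,x_0$ and an upper bound for
$|y|+\E_{x_0}\exp(y^\top X_T)$.
\end{enumerate}
\end{theorem}

\begin{proof}
If a real solution exists, then $y\in M(T)$, because positive local
martingales are supermartingales. Proposition~\ref{prop:real} completes
the proof of (i). Existence in (ii) and the bound (iii) are
Proposition~\ref{prop:complex}. The formula in (ii) determines
$\exp(\Psi(t,u)(x))$ for $x\in E$, so uniqueness follows from continuity
in $t$.
\end{proof}

Under the moment assumption of \cite[Theorem~3.7]{sv} the map $R$ is
entire, Riccati solutions are unique and smooth, and (i) and (ii) give
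back that theorem. Part (ii) also excludes the vanishing of the transform
that is left open in \cite[Theorem~6.1]{sv}. Part (iii) yields the
following rates.

\begin{cor}\label{cor:rates}
Let $y\in M(T)$. For all $t\le T$, $x\in E$ and $\xi\in\R^p$,
\[
|\E_x\exp((y+\ii\xi)^\top X_t)|\ge\exp\big(-C(1+|x|)H(\xi)^2\big).
\]
As $|\xi|\to\infty$:
\begin{enumerate}[(a)]
\item $H(\xi)^2=o(|\xi|^4)$ in all cases;
\item $H(\xi)^2=o(|\xi|^{2\gamma})$ if
$\int_{|z|\le1}|z_N|^\gamma|K|(\dd z)<\infty$, where $1<\gamma\le2$;
\item $H(\xi)^2=O(|\xi|^2)$ if $\int_{|z|\le1}|z_N||K|(\dd z)<\infty$, and
in particular if $E$ contains no line.
\end{enumerate}
\end{cor}

\begin{proof}
The inequality and (c) are immediate. For (b), divide the integrand in
$H$ by $|\xi|^\gamma$. The quotient is at most $|z_N|^\gamma$ and tends to
$0$, so dominated convergence applies. Part (a) is the case $\gamma=2$.
\end{proof}

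\section{Real exponentials}\label{sec:real}

At the boundary of $M(T)$ the Riccati equations have to be taken in
integrated form, as the next example shows.

\begin{example}
Let $\dd X_t=-X_t\,\dd t+\dd L_t$ on $\R_+$, where $L$ is the gamma
process with L\'evy measure $z^{-1}e^{-z}\dd z$. Then
\[
\E_x\exp(X_t)=\exp\Big(e^{-t}x-\int_0^t\log(1-e^{-s})\,\dd s\Big)<\infty,
\]
although $R$ is infinite at $y=1$. So there is a solution in the sense of
Definition~\ref{def:sol}, but not the continuously differentiable one
that a literal reading of \cite[Theorem~2.14(a)]{km} would provide.
\end{example}

We therefore prove the real case directly. We separate the large jumps,
as is done in \cite{km}, and compare with the linear equation, as in
\cite[Proposition~4.2]{sv}. In this section and the next, $C$ denotes
constants with the dependence stated in Theorem~\ref{th:main}(iii).

\begin{prop}\label{prop:real}
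Suppose $\E_{x_0}\exp(y^\top X_T)<\infty$. There is a real Riccati
solution $q$ on $[0,T]$ with initial value $y$ such that
$\exp(q(t-s)(X_s))$, $s\le t$, is a $\PP_x$-martingale for all $t\le T$
and $x\in E$. Moreover,
\begin{equation}\label{eq:m}
\sup_{t\le T}|q(t)|+\int_0^Tm(t)\,\dd t\le C,\quad\text{where }
m(t)=1+\int_{|z|>1}e^{\nabla q(t)z}|K|(\dd z).
\end{equation}
\end{prop}

\begin{proof}
Put $\Lambda=K(\cdot,\{|z|>1\})$ and define the entire maps
\[
R_n(f)=Q_\infty(f)+\int_{1<|z|\le n}e^{\nabla fz}\,\dd K-\Lambda .
\]
For real $g$, the map $f\mapsto R_n(g)-R_n(g-f)$ is inward. So
Lemma~\ref{lem:inv}, applied to $g-f$, gives a comparison principle: if
$f,g$ are real $C^1$ curves with $\dot f\preceq R_n(f)$,
$\dot g\succeq R_n(g)$ and $f(0)\preceq g(0)$, then $f\preceq g$.

Fix $n$. For $\lambda\in\R$ let $q^\lambda$ solve $\dot q=R_n(q)$,
$q(0)=\lambda\hat y$. Let $I$ be the open set of $\lambda$ for which
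$q^\lambda$ exists on $[0,T]$.

\emph{Step 1. The martingale property for $\lambda\in I$.} Let
$\tau_n=\inf\{s:|\Delta X_s|>n\}$ and $t\le T$. By It\^o's formula,
\[
L^\lambda_s=\exp(q^\lambda(t-s)(X_s))1_{\{s<\tau_n\}},\qquad s\le t,
\]
is a local martingale. Choose $\alpha>1$ with $\alpha\lambda\in I$. For
$x\in E$ the function $R_n(\cdot)(x)$ is convex on $V$, and
$R_n(0)\preceq0$. Hence $\alpha R_n(f)\preceq R_n(\alpha f)$, and
comparison gives $\alpha q^\lambda\preceq q^{\alpha\lambda}$. So
$(L^\lambda)^\alpha$ is dominated by the supermartingale
$L^{\alpha\lambda}$. The values of $L^\lambda$ at stopping times are thus
uniformly integrable, and $L^\lambda$ is a martingale. In particular,
\begin{equation}\label{eq:upper}
\exp(q^\lambda(T)(x_0))\le1+\E_{x_0}\exp(y^\top X_T),\qquad
\lambda\in I\cap[0,1].
\end{equation}

\emph{Step 2. We have $1\in I$.} Let $Bf=\nabla f\,b$. By
Lemmas~\ref{lem:boundary} and \ref{lem:inv}, $e^{tB}P\subset P$ for
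$t\ge0$. Let $l$ solve $\dot l=Bl-\Lambda$, $l(0)=\lambda\hat y$, and put
$g=q^\lambda-l$. Then $\dot g-Bg\in P$ and $g(0)=0$. By variation of
constants,
\[
0\preceq e^{(t-s)B}g(s)\preceq g(t),\qquad s\le t,
\]
as long as $q^\lambda$ exists. For $\lambda=0$ this and comparison give
$l\preceq q^0\preceq0$, so $0\in I$ by \eqref{eq:basic}. For
$\lambda\in I\cap[0,1]$, \eqref{eq:basic} and \eqref{eq:upper} give
\[
|g(s)|\le C|e^{(T-s)B}g(s)|\le Cg(T)(x_0)\le C .
\]
Thus $|q^\lambda|\le C$, uniformly in $n$ and $\lambda\in I\cap[0,1]$. By
continuous dependence $I\cap[0,1]$ is closed, so it equals $[0,1]$.

\emph{Step 3. The limit.} Write $q_n$ for the solution with $\lambda=1$.
By comparison $q_n\preceq q_{n+1}$, so $q_n$ converges pointwise to some
$q$ with $|q|\le C$. Evaluating the integrated equation at $x_0$ gives
\[
\int_0^T\!\!\int_{1<|z|\le n}e^{\nabla q_n(t)z}K(x_0,\dd z)\,\dd t\le C.
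\]
By \eqref{eq:basic} the integrand increases with $n$. Monotone
convergence and $|K|\le CK(x_0,\cdot)$ give \eqref{eq:m}. Dominated
convergence then shows that $q$ is a Riccati solution. Finally,
$\tau_n\uparrow\infty$, so the martingales of Step~1 increase to
$\exp(q(t-s)(X_s))$. This process has a finite initial value and is
therefore a martingale.
\end{proof}

\section{The estimate for complex exponentials}\label{sec:complex}

Fix $y\in M(T)$ and $\xi\in\R^p$, write $H=H(\xi)$, and let $q$ and $m$ be
as in Proposition~\ref{prop:real}. We look for $\Psi$ in the form $q-w$,
and approximate the equation for $w$ by
\begin{equation}\label{eq:w}
\dot w=Q_n(q)-Q_n(q-w)+J_n(t,w),\qquad w(0)=-\ii\hat\xi,
\end{equation}
where $n\in\N$ and
\[
J_n(t,w)=\int_{1<|z|\le n}(1-e^{-\nabla wz})e^{\nabla q(t)z}\,\dd K .
\]
For $w\in\TT$ we have $J_n(t,w)\in P+\ii V_0$ and $|J_n(t,w)|\le Cm(t)$.
By \eqref{eq:diff} and Lemma~\ref{lem:inv}, the solution of \eqref{eq:w}
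stays in $\TT$ as long as it exists.

We shall construct a family \eqref{eq:family} that reproduces
\eqref{eq:w} at $\lambda=1/r$ and has small data at $\lambda=r$. This is
possible with $r$ of order $1/H$, and \eqref{eq:harnack} then gives a
bound of order $H^2$. The interpolation uses the following functions,
which are constructed in the appendix.

\begin{lemma}\label{lem:mobius}
Let $0<r\le\frac12$. There is a function $s(\lambda,\kappa)$, defined for
$\lambda\in\HH$ and $\Re\kappa\ge0$, such that $s(r,\kappa)=0$,
$s(1/r,\kappa)=1$ and
\begin{equation}\label{eq:mobius}
\Re(\kappa s)-|s|^2\Re\kappa\ge-4r|\kappa| .
\end{equation}
It is holomorphic in $\lambda$, measurable in $\kappa$, and bounded
uniformly in $\kappa$ when $\lambda$ stays in a compact set.
\end{lemma}

\begin{prop}\label{prop:apriori}
The solution of \eqref{eq:w} exists on $[0,T]$ and satisfies
$|w|\le CH^2$, with $C$ independent of $n$ and $\xi$.
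\end{prop}

\begin{proof}
It suffices to prove the bound on any interval $[0,t_1]\subset[0,T]$ on
which $w$ exists. We use two numbers $0<\delta\le\varepsilon\le\frac12$
and put $r=\delta/H$. Until they are fixed in Step~4, the constants $C$
do not depend on them. No constant depends on $n$, $\xi$ or $t_1$.

\emph{Step 1. A change of variables.} Let $\rho$ be the real solution of
\[
\dot\rho=Q_n(q+\rho)-Q_n(q)+\varepsilon m(t)a_*,\qquad
\rho(0)=\varepsilon a_*.
\]
By \eqref{eq:m} and Gronwall's lemma, it exists on $[0,T]$ with
$|\rho|\le1$ if $\varepsilon\le1/C$, which we assume. Put $\bar q=q+\rho$
and
\[
\dd\bar K=1_{A_n}e^{\nabla\bar qz}\,\dd K,\qquad
\bar b=b+c\nabla\bar q^\top+\int_{A_n}z(e^{\nabla\bar qz}-1)\,\dd K .
\]
The coefficients of $\bar b$ are bounded by $C$, and \eqref{eq:diff}
becomes
\begin{equation}\label{eq:diffbar}
Q_n(\bar q)-Q_n(\bar q-f)=\nabla f\,\bar b-\Gamma(f)
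+\int(1-e^{-\nabla fz}-\nabla fz)\,\dd\bar K .
\end{equation}
Let $\Pi$ be the projection of $V$ given by $(\Pi f)(x)=\nabla f\,x_N$.
Its kernel is $V_0$. Define $\eta$ and $\theta$ by
\[
\dot\eta=\Pi(\nabla\eta\,\bar b),\qquad\eta(0)=\Pi\hat\xi,\qquad
\theta(t,z)=\nabla\eta(t)\,z .
\]
Then $\eta=\Pi\eta$, $|\eta|\le C|\xi|$ and $|\theta|\le C|\xi||z_N|$.

Set $\ell=w+\rho+\ii\eta$. Since $q-w=\bar q-(\ell-\ii\eta)$, formula
\eqref{eq:diffbar} gives
\begin{equation}\label{eq:ell}
\begin{split}
\dot\ell={}&-\Gamma(\ell-\ii\eta)+\nabla\ell\,\bar b
+\int\big(1+\ii\theta-e^{\ii\theta}e^{-\nabla\ell z}-\nabla\ell z\big)\dd\bar K
+h(t)+\varepsilon m(t)a_*,\\
\ell(0)={}&h_0+\varepsilon a_*,
\end{split}
\end{equation}
where
\[
h(t)=J_n(t,w(t))+\ii(\dot\eta-\nabla\eta\,\bar b),\qquad
h_0=\ii(\Pi\hat\xi-\hat\xi).
\]
From here on we regard $h$ as a given function of time. By the choice of
$\eta$,
\begin{equation}\label{eq:h}
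h(t),\,h_0\in P+\ii V_0,\qquad|h(t)|\le CHm(t),\qquad|h_0|\le CH .
\end{equation}

\emph{Step 2. The family.} Let $s$ be as in Lemma~\ref{lem:mobius}. For
$g=a+\ii\sum_k\beta_ka_k$ with $a\in P$ and $\beta_k\in\R$, define
\[
g^\lambda=r\lambda a+\sum_k\ii\beta_k\,s(\lambda,\ii\beta_k)\,a_k .
\]
Then $g^{1/r}=g$ and $g^r=r^2a$, and \eqref{eq:mobius} gives
\begin{equation}\label{eq:loss1}
\Re g^\lambda\succeq-Cr|g|\,a_*,\qquad\lambda\in\HH.
\end{equation}

For the jump term, put $\mu=e^{\ii\theta/2}-1$ and
$\kappa=\ii\theta-2\mu$. Then $\Re\kappa=|\mu|^2$ and
$|\kappa|\le2(\theta^2\wedge|\theta|)$. With $s=s(\lambda,\kappa)$, define
\[
j_\lambda(\theta,v)=1+\ii s\theta-(1+s\mu)^2e^{-v},\qquad v\in\C.
\]
Thus $j_{1/r}(\theta,v)=1+\ii\theta-e^{\ii\theta}e^{-v}$ and
$j_r(\theta,v)=1-e^{-v}$. For $\Re v\ge0$,
\[
\Re j_\lambda(\theta,v)\ge\Re(1+\ii s\theta)-|1+s\mu|^2
=\Re(\kappa s)-|s|^2\Re\kappa\ge-4r|\kappa| .
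\]
The function $\int|\kappa|\,\dd\bar K$ lies in $P$. By the bound on
$\theta$ and the definition of $H$, its norm is at most $CH$. So
\eqref{eq:basic} and \eqref{eq:unit} give
\begin{equation}\label{eq:loss2}
\Re\int j_\lambda(\theta,\nabla fz)\,\dd\bar K\succeq-CrH\,a_*,\qquad
f\in\TT,\ \lambda\in\HH.
\end{equation}

Now consider \eqref{eq:family} on $[0,t_1]$ with
$\ell_0(\lambda)=h_0^\lambda+\varepsilon a_*$ and
\[
G(t,\lambda,f)=\nabla f\Big(\bar b-\int z\,\dd\bar K\Big)
+\Big[\int j_\lambda(\theta,\nabla fz)\,\dd\bar K+h(t)^\lambda
+\varepsilon m(t)a_*\Big].
\]
The first term is inward by Lemma~\ref{lem:boundary}, because
$\bar b-\int z\,\dd\bar K=b+c\nabla\bar q^\top-\int_{A_n}z\,\dd K$. By
\eqref{eq:h}--\eqref{eq:loss2} and $rH=\delta$, the real part of the
bracket is $\succeq(\varepsilon-C\delta)m(t)a_*$ for $f\in\TT$. Likewise
$\Re\ell_0(\lambda)\succeq(\varepsilon-C\delta)a_*$. Hence, if
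\begin{equation}\label{eq:delta}
C\delta\le\varepsilon,
\end{equation}
then $G(t,\lambda,\cdot)$ is inward and $\ell_0(\lambda)\in\TT$. The other
assumptions on $G$ in Proposition~\ref{prop:family} hold because
$|K|(A_n)<\infty$, $m$ is integrable, and $|e^{-\nabla fz}|\le1$ for
$f\in\TT$. At $\lambda=1/r$ the equation is \eqref{eq:ell}, so
$\ell^{1/r}=\ell$ by uniqueness.

\emph{Step 3. The equation at $\lambda=r$.} Here the initial value is
$\varepsilon a_*$, and the equation reads
\[
\dot f=-r^2\Gamma(f-\ii\eta)+\nabla f\,\bar b
+\int(1-e^{-\nabla fz}-\nabla fz)\,\dd\bar K+r^2\Re h(t)
+\varepsilon m(t)a_* .
\]
Suppose $|f|\le1$. The first term has norm at most
$Cr^2(1+|\xi|)^2\le C\delta^2$. The second and third have norm at most
$C|f|$, since $\int_{|z|\le1}|z|^2|K|(\dd z)<\infty$. The fourth has norm
at most $C\delta m(t)$. Altogether
$|\dot f|\le C|f|+C\varepsilon m(t)$. By \eqref{eq:m} and Gronwall's
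lemma, $\ell^r$ exists on $[0,t_1]$ with $|\ell^r|\le1$, provided that
$\varepsilon\le1/C$.

\emph{Step 4. Conclusion.} Fix $\varepsilon$ as required in Steps~1
and~3, and then $\delta\le\varepsilon$ satisfying \eqref{eq:delta}.
Proposition~\ref{prop:family} gives
\[
|\ell(t)(x)|\le r^{-2}|\ell^r(t)(x)|\le\delta^{-2}H^2(1+|x|),\qquad
t\le t_1,\ x\in E.
\]
Using this at $p+1$ affinely independent points of $E$, we get
$|\ell|\le CH^2$. Hence $|w|\le|\ell|+|\rho|+|\eta|\le CH^2$.
\end{proof}

\begin{prop}\label{prop:complex}
There is a Riccati solution $\Psi$ on $[0,T]$ with initial value
$y+\ii\xi$ such that $|\Psi|\le CH^2$, and such that
$\exp(\Psi(t-s)(X_s))$, $s\le t$, is a $\PP_x$-martingale for all $t\le T$
and $x\in E$.
\end{prop}

\begin{proof}
The solutions $w_n$ of \eqref{eq:w} lie in $\TT$ and are bounded by
$CH^2$. Their derivatives are therefore bounded by a multiple of $m$,
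uniformly in $n$. By the Arzel\`a--Ascoli theorem a subsequence converges
uniformly to some $w:[0,T]\to\TT$. By \eqref{eq:m} and dominated
convergence,
\[
\dot w=Q_\infty(q)-Q_\infty(q-w)
+\int_{|z|>1}(1-e^{-\nabla wz})e^{\nabla qz}\,\dd K=R(q)-R(q-w).
\]
So $\Psi=q-w$ is a Riccati solution, with $\Re\Psi\preceq q$ and
$|\Psi|\le CH^2$. The local martingale $\exp(\Psi(t-s)(X_s))$ is dominated
in modulus by the martingale $\exp(q(t-s)(X_s))$, so it is a martingale.
\end{proof}

\section{Additional results on sharpness}\label{sec:sharp}

\subsection{Optimality of the rates}

For an individual process the bound of Theorem~\ref{th:main} need not be
attained, as the estimate of \cite{may} shows. We prove that it cannot be
improved on any of the classes in Corollary~\ref{cor:rates}.

Let $W=(W^1,W^2)$ be a planar Brownian motion with an arbitrary starting
point. Then $(W^1,|W|^2)$ is an affine diffusion on $\{x_2\ge x_1^2\}$,
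with
\[
b(x)=\begin{pmatrix}0\\2\end{pmatrix},\qquad
c(x)=\begin{pmatrix}1&2x_1\\2x_1&4x_2\end{pmatrix}.
\]
This state space contains no line and the first coordinate is Gaussian,
so the rate in (c) is optimal. For (a) and (b) we add a third coordinate.
At certain frequencies its jumps are almost invisible to the Fourier
transform, while their compensator is a Gaussian variable with a very
large variance.

\begin{theorem}\label{th:sharp}
Let $1<\gamma\le2$, and let $\epsilon:(0,\infty)\to(0,\infty)$ tend to $0$
at infinity. There are an affine jump-diffusion on
$E=\{x\in\R^3:x_2\ge x_1^2\}$ and a sequence $\xi_k\to\infty$ with the
following properties. The jumps are bounded by $1$,
$\int|z|^\gamma|K|(\dd z)<\infty$, and for every $t>0$ there is
$\delta_t>0$ such that
\[
-\log|\E_x\exp(\ii\xi_kX^3_t)|\ \ge\ \delta_t\,H(\xi_ke_3)^2\ \ge\
\delta_t\,\epsilon(\xi_k)\,\xi_k^{2\gamma}
\]
for all $k\ge1$ and $x\in E$. Here $e_3=(0,0,1)^\top$.
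\end{theorem}

\begin{proof}
\emph{Step 1. The process.} Let $\nu$ be a measure on $(0,1]$ with
$\int z^\gamma\nu(\dd z)<\infty$. Put $(X^1,X^2)=(W^1,|W|^2)$ and
$g_\pm(x)=x_2\pm2x_1+1$. On $E$ we have $g_\pm(x)\ge(x_1\pm1)^2\ge0$. Let
$\tilde\mu^\pm$ be compensated Poisson random measures with intensity
$\dd s\,\nu(\dd z)\,\dd v$ on $\R_+\times(0,1]\times\R_+$, independent of
each other and of $W$. Define
\[
X^3_t=x_3+\int_{s\le t}z1_{\{v\le g_+(X_s)\}}\,\dd\tilde\mu^+
-\int_{s\le t}z1_{\{v\le g_-(X_s)\}}\,\dd\tilde\mu^- .
\]
The integrands depend only on $W$. The process $X$ is an affine
jump-diffusion on $E$ with $K(x,\cdot)=g_+(x)\nu_++g_-(x)\nu_-$, where
$\nu_\pm$ is the image of $\nu$ under $z\mapsto\pm ze_3$. In particular
$N=\R e_3$ and $|K|=4(\nu_++\nu_-)$.

\emph{Step 2. Its characteristic function.} For $\xi>0$ put
\[
\alpha=\int(1-\cos\xi z)\,\nu(\dd z),\qquad
\beta=\int(\xi z-\sin\xi z)\,\nu(\dd z).
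\]
Conditioning on $W$ gives
\[
\E_xe^{\ii\xi(X_t^3-x_3)}=\E\exp\Big(-2\alpha\int_0^t(|W_s|^2+1)\,\dd s
-4\ii\beta\int_0^tW^1_s\,\dd s\Big).
\]
The factors that do not involve $W^1$ are at most $1$. Let $S$ be the
covariance operator of $W^1$ in $L^2[0,t]$. It satisfies
$\|S\|\le\operatorname{tr}S=t^2/2$ and $\langle1,S1\rangle=t^3/3$.
Weighting the law of $W^1$ by $\exp(-2\alpha\|W^1\|^2)$ produces a measure
of mass at most $1$, proportional to a Gaussian law with covariance
$S(1+4\alpha S)^{-1}$. If $\alpha\le\frac12$, this covariance is at least
$S/(1+t^2)$, and so
\begin{equation}\label{eq:gauss}
-\log|\E_x\exp(\ii\xi X^3_t)|\ge\frac{8t^3}{3(1+t^2)}\,\beta^2 .
\end{equation}

\emph{Step 3. The choice of $\nu$.} After enlarging $\epsilon$ we may
assume that $\epsilon(\xi)\ge\xi^{2-2\gamma}$. For an increasing sequence
of positive integers $n_k$ put
\[
z_k=2^{-n_k},\qquad\xi_k=2\pi/z_k,\qquad
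\nu_k=\epsilon(\xi_k)^{1/2}\xi_k^\gamma\ge\xi_k,
\]
and let $\nu$ have mass $\nu_k$ at $z_k$. Since
$\nu_kz_k^\gamma=(2\pi)^\gamma\epsilon(\xi_k)^{1/2}$, we can choose the
$n_k$ recursively so that $\nu_kz_k^\gamma\le2^{-k}\xi_{k-1}^{-2}$, with
$\xi_0=1$. Then $\int z^\gamma\nu(\dd z)\le1$ and
$\xi_k^2\sum_{j>k}\nu_jz_j^2\le1$.

Take $\xi=\xi_k$. For $j\le k$ the number $\xi_kz_j$ is a multiple of
$2\pi$. Hence $\alpha\le\frac12$ and
$\beta\ge\sum_{j\le k}\nu_j\xi_kz_j\ge2\pi\nu_k\ge\xi_k$. It follows that
\[
\nu_k\le H(\xi_ke_3)=1+\xi_k+8\int(\xi_k^2z^2\wedge\xi_kz)\,\nu(\dd z)
\le1+\xi_k+8(\beta+1)\le18\beta .
\]
Together with \eqref{eq:gauss} this proves both inequalities.
\end{proof}

\begin{remark}
The same behaviour occurs on $S_d^+\times\R$ for $d\ge2$, the state space
of Wishart stochastic volatility models. Let $Y=GG^\top$, where the first
row of the $d\times d$ matrix $G$ is a Brownian motion and the other rows
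are constant, and use $g_\pm=Y_{11}\pm2Y_{12}+Y_{22}$. The proof applies
to every starting point with $Y_{22}>0$, with $\beta^2$ replaced by
$Y_{22}\beta^2$ in \eqref{eq:gauss}.
\end{remark}

\subsection{The best constant for diffusions}

Without jumps, Proposition~\ref{prop:family} also gives the constant in
the quadratic bound. For the Heston model, a factorization of the moment
generating function related to \eqref{eq:lk} below is given in
\cite{bfu}.

\begin{prop}\label{prop:diffusion}
Let $K=0$, $y\in M(T)$, $t\le T$, $x\in E$ and $\xi\in\R^p$. Let $\mu$ and
$\varsigma^2$ be the mean and variance of $\xi^\top X_t$ under the
probability measure proportional to $\exp(y^\top X_t)\cdot\PP_x$. Then
\[
|\Psi(t,y+\ii\xi)(x)-\Psi(t,y)(x)-\ii\mu|\le\tfrac12\varsigma^2,
\]
with equality for Brownian motion.
\end{prop}

\begin{proof}
Here $R$ is polynomial, so Riccati solutions are unique. With
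$q=\Psi(\cdot,y)$, consider
\[
\dot\ell=-\lambda\Gamma(\ell)+\nabla\ell\,(b+c\nabla q^\top),\qquad
\ell(0)=-\ii\hat\xi .
\]
This equation is linear at $\lambda=0$, so it is solvable on $[0,T]$ for
$\lambda$ near $0$. By Proposition~\ref{prop:family} it is solvable in
$\TT$ for all $\lambda\in\HH$. By \eqref{eq:diff}, $q-\lambda\ell^\lambda$
is the Riccati solution with initial value $y+\ii\lambda\xi$.

Put $\zeta=\ii\lambda$ and $\Phi(\zeta)=\ii\ell^\lambda(t)(x)$, so that
this solution takes the value $q(t)(x)+\zeta\Phi(\zeta)$ at $(t,x)$. The
function $\Phi$ is holomorphic on the upper half-plane, where
$\Im\Phi\ge0$. It is also holomorphic near $0$, and real for small real
$\zeta$. Nevanlinna's representation, applied to
$\omega\mapsto\Phi(-1/\omega)$, therefore gives a finite positive measure
$\varrho$ with compact support such that
\begin{equation}\label{eq:lk}
\zeta\Phi(\zeta)=\zeta\Phi(0)+\int\frac{\zeta^2}{1-s\zeta}\,\varrho(\dd s).
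\end{equation}
For small real $\zeta$, Theorem~\ref{th:main} identifies the left-hand
side with the cumulant generating function of $\xi^\top X_t$ under the
tilted measure. Hence $\Phi(0)=\mu$ and $2\varrho(\R)=\varsigma^2$. Now
take $\zeta=\ii$ and use $|1-\ii s|\ge1$.
\end{proof}

\begin{remark}
With jumps, no universal multiple of the variance gives such a bound,
even for finite activity. In the proof of Theorem~\ref{th:sharp}, let
$\nu$ have mass $n$ at the point $1$, and take $\xi=2\pi$. The variance is
of order $n$, whereas the right-hand side of \eqref{eq:gauss} is of order
$n^2$.
\end{remark}

\appendix
\section{Proofs of two lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:inv}]
Let $a(t)$ be the point of $P$ nearest to $\Re f(t)$, and put
$g=a-\Re f$. Then $\langle g,\cdot\rangle\in P^*$, $\langle g,a\rangle=0$
and $f+g\in\TT$. So $\langle g,\Re G(t,f+g)\rangle\ge0$. The squared
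distance to $P$ is continuously differentiable, with gradient $-2g$ at
$\Re f$. Hence, on a compact interval of existence,
\[
\tfrac12\tfrac{\dd}{\dd t}|g|^2=-\langle g,\Re G(t,f)\rangle
\le\langle g,\Re(G(t,f+g)-G(t,f))\rangle\le L(t)|g|^2
\]
with $L$ integrable. Since $g(0)=0$, Gronwall's lemma gives $g=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mobius}]
It suffices to treat $|\kappa|=1$, and then to put
$s(\lambda,\kappa)=s(\lambda,\kappa/|\kappa|)$ and
$s(\lambda,0)=s(\lambda,1)$. Let $\delta=4r$, $M=|\kappa+2\delta|$ and
$\omega=(\kappa+2\delta)/M$, so that $2\delta\le M\le1+2\delta$. Define
\[
A=\lambda-r,\qquad B=1-r\lambda,\qquad D=A+\omega B .
\]
Expanding $|D|^2$ gives
\begin{align*}
U&:=\Re(\kappa\bar\omega A\bar B)+\delta|D|^2
=M\Re(A\bar B)+\delta(|A|^2+|B|^2)\\
&\phantom{:}=\big(M(1+r^2)-4r\delta\big)\Re\lambda
+\big(\delta(1+r^2)-rM\big)(1+|\lambda|^2).
\end{align*}
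The first coefficient is at least $2\delta(1-r)^2>0$, and the second is
at least $\delta(1-r)^2-r\ge0$. Thus $U>0$ on $\HH$. If $D=0$, then
$\omega B=-A$ and $U=-|A|^2\Re\kappa\le0$. So $D$ has no zero in $\HH$.

Put $s=A/D$. This function is holomorphic in $\lambda$ and jointly
continuous, and $\kappa$ ranges over a compact set, which gives the
boundedness. It equals $0$ at $\lambda=r$ and $1$ at $\lambda=1/r$.
Finally $1-s=\omega B/D$, so
\[
\Re(\kappa s)-|s|^2\Re\kappa=\Re\big(\kappa s(1-\bar s)\big)
=U/|D|^2-\delta>-4r.\qedhere
\]
\end{proof}

\end{document}
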